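\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\dd}{\textrm{d}}
\newcommand{\Tr}{\textrm{Tr}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\theta}}

\begin{document}

\title{Casimir-Lifshitz force out of thermal equilibrium between distant gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the large distance behavior of the Casimir-Lifshitz interaction between two absorbing periodic bodies at different temperatures. For flat bodies the pressure is known to be a constant, given by classical radiometry, plus a term of order $T/l^3$, where $l$ is the separation. Both parts of this law change for gratings. We prove that the pressure, the lateral force and the heat flux converge as $l\to\infty$, and that the limits still depend on the lateral shift of the bodies, with half the period $d$ of the gratings. In particular, two mirror-symmetric gratings can exert on each other a lateral force which does not decay with distance. At low temperature we obtain the effect in closed form, for symmetric gratings of any depth and material; it is proportional to $T^{7/2}e^{-\pi\lambda_T/d}$, where $\lambda_T$ is the thermal wavelength. We also show that a frequency band with three propagating diffraction orders approaches its limit with an oscillating $1/l$ tail.
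\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Intro}Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Neutral bodies interact through the quantum and thermal fluctuations of the electromagnetic field. At thermal equilibrium this interaction is described by the Lifshitz theory \cite{Lifshitz}. When the separation $l$ exceeds the thermal wavelength $\lambda_T=\hbar c/k_BT$, the pressure between two plates decreases as $T/l^3$. If the plates are periodically structured there is also a lateral force, which becomes exponentially small once $l$ exceeds the period \cite{Emig}.

Bodies at different temperatures behave differently. Dorofeyev \cite{Dorofeyev} treated two plates of the same material. Antezza, Pitaevskii and Stringari \cite{APS} predicted a slowly decaying surface-atom force, later measured with a condensate \cite{Obrecht}. The large distance theory of two different flat bodies is due to Antezza, Pitaevskii, Stringari and Svetovoy \cite{APSSletter,APSS}. They found that the pressure consists of a distance-independent term and a remainder proportional to $T/l^3$, preceded by a $T^2/l^2$ regime if one body is rarefied. The distance-independent term involves only the reflectances of the surfaces. It is what one gets from radiometry, i.e. by adding the intensities of the multiply reflected rays.

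Exact expressions for non-planar bodies, in terms of their scattering operators, were then given by Bimonte \cite{Bimonte}, Messina and Antezza \cite{Messina}, and Kr\"uger {\it et al.} \cite{Kruger}. For gratings at finite separation they were evaluated numerically by Noto {\it et al.} \cite{Noto} (pressure), and by Lussange {\it et al.} \cite{Lussange} and Gu\'erout {\it et al.} \cite{Guerout} (heat transfer). To our knowledge the asymptotic theory of Ref.~\cite{APSS} has not been extended to such bodies. One might expect radiometry to give the limit again. If so, the relative lateral position of two distant gratings would be irrelevant, since a shift changes only the phases of the diffracted waves.

In this paper we carry out the extension and show that this expectation is wrong. We obtain three results.

(i) The pressure, the lateral force and the heat flux have limits as $l\to\infty$, given by Eq.~(\ref{limit}). For flat bodies it reduces to the constant term of Ref.~\cite{APSS}.

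(ii) The limits depend on the lateral shift, with half the period of the gratings. Equations (\ref{lowT})--(\ref{CX}) give this dependence in closed form at low temperature, with no expansion in the depth of the gratings. It includes a {\it lateral force of infinite range}.

(iii) A frequency band in which three diffraction orders propagate contributes an oscillating term of order $1/l$, Eq.~(\ref{tail}). This is slower than both laws found for flat bodies.

Two ideas that we use come from other fields. The mechanism behind (ii) is that of the achromatic three-grating interferometer, which gives fringes with an extended white-light source \cite{Weinberg,Chang,Miao}. Here the interferometer is formed by repeated reflections, and its source is the thermal emission of the gratings. The replacement of a spectral average by an average over independent phases is standard for quantum graphs \cite{Barra,Gnutzmann}. In the present problem one must in addition control the grazing and evanescent waves, which are responsible for the anomalous behaviors of Refs.~\cite{APS,APSS}.

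The configuration is the following. Body 1 lies in $z<0$ and body 2 in $z>l$, with vacuum between them. Both are semi-infinite, absorbing and nonmagnetic, with local isotropic dielectric functions, which we take independent of temperature. They are uniform along $y$ and have period $d=2\pi/G$ along $x$. The periodic structure may be a surface relief or a modulation of the volume. Body 2 is shifted by $a$ along $x$, and each body is in local equilibrium at its own temperature, $T_1$ or $T_2$. We study
\begin{equation}
P=\langle T_{zz}\rangle,\qquad F=-\langle T_{xz}\rangle,\qquad H=\langle S_z\rangle,
\end{equation}
where $T_{\alpha\beta}$ is the Maxwell stress tensor and ${\bf S}$ the Poynting vector in the gap, averaged over a period. As in Ref.~\cite{APSS}, $P>0$ means attraction. $F$ is the lateral force per unit area on body 2, and $H$ is the heat flux. The letter $X$ stands for any of the three. For thick slabs the outer faces add terms which depend neither on $l$ nor on $a$.

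Section \ref{Form} sets up the formalism, and Sec.~\ref{Eq} establishes a property of the equilibrium state needed later. Results (i), (ii) and (iii) are stated and derived in Secs.~\ref{Limit}, \ref{Low} and \ref{Tail}, respectively. Section \ref{Concl} contains the conclusions. The Appendix gives the optical response of the bodies used as examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Form}The Formalism}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use Rytov's fluctuational electrodynamics with local sources, as in Refs.~\cite{APSS,Bimonte}. We write it in terms of impedance matrices, which stay regular for grazing waves. They play the role of Wigner's $R$ matrix in the theory of threshold phenomena \cite{Wigner}.

\subsection{Diffraction orders and surface impedances}
At frequency $\omega=ck$ and Bloch vector ${\bf Q}=(Q_x,Q_y)$ the field in the gap is a sum of diffraction orders $j$, with
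\begin{equation}
{\bf Q}_j={\bf Q}+jG\hat{\bf x},\qquad q_j=\sqrt{k^2-Q_j^2},\qquad \theta_j=q_jl .
\end{equation}
An order is {\it open} (a propagating wave, PW) if $q_j>0$, {\it closed} (an evanescent wave, EW) if $q_j=i\kappa_j$ with $\kappa_j>0$, and {\it at threshold} if $q_j=0$. We note the identities
\begin{equation}
q_{j\pm1}^2=q_j^2-G^2\mp2GQ_{jx},\qquad q_{j+1}^2+q_{j-1}^2=2q_j^2-2G^2 .
\label{second}
\end{equation}

Let $\alpha_{mj}$ and $\beta_{mj}$ be the amplitudes of the waves approaching and leaving body $m$, at the plane $z=0$ or $z=l$. Each has two components: the electric field of the $s$ wave and the magnetic field of the $p$ wave. Near normal incidence any smooth polarization basis may be used. The normalization is such that $q_j|\alpha_{mj}|^2$ is a photon flux. The tangential fields are represented by
\begin{equation}
u_{mj}=\alpha_{mj}+\beta_{mj},\qquad v_{mj}=q_j(\alpha_{mj}-\beta_{mj}).
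\end{equation}

Fix a point $(\omega,{\bf Q})$ with $\omega>0$, and let ${\cal J}$ be the finite set of orders which are open or at threshold there. In a neighborhood of this point, if no wave is incident in the other orders, the components in ${\cal J}$ obey
\begin{equation}
u_m=Z_mv_m+\xi_m,\qquad
\langle\xi_m\xi_m^\dag\rangle=2\,\bar n(\omega,T_m)\,(Z_m+Z_m^\dag).
\label{Nyquist}
\end{equation}
Here $\bar n=(e^{\hbar\omega/k_BT}-1)^{-1}$, and the second relation is the thermal part of the fluctuation-dissipation theorem. The sources $\xi_1$ and $\xi_2$ are independent. The shift enters through
\begin{equation}
Z_2(a)=V^\dag Z_2(0)V,\qquad V=\textrm{diag}(e^{ijGa}).
\end{equation}

Our assumptions on the bodies are the following. The matrix $Z_m$ is a smooth function of $(\omega,{\bf Q})$ in the neighborhood, and
\begin{equation}
Z_m+Z_m^\dag>0 .
\label{passive}
\end{equation}
The couplings to the orders outside ${\cal J}$ are bounded operators, uniformly for $\omega$ in compact intervals of $(0,\infty)$. These are the ordinary properties of an absorbing body with a smooth dielectric spectrum. Indeed, $\textrm{Re}(v^\dag Z_mv)$ is proportional to the absorbed power, and the boundary value problem defining $Z_m$ contains none of the square roots $q_j$ with $j\in{\cal J}$.

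\subsection{\label{Obs}Forces and heat flux in terms of fluctuations}
The zero-point contributions vanish as $l\to\infty$, so we consider only the thermal ones. They satisfy $X(T_1,T_2)=X(T_1,0)+X(0,T_2)$, with
\begin{equation}
X(T,0)=\int\dd\Gamma\;\bar n(\omega,T)\,f_X,\qquad
\dd\Gamma=\frac{\dd\omega\,\dd^2{\bf Q}}{(2\pi)^3},
\label{XT}
\end{equation}
where $\omega>0$ and $Q_x$ runs over one Brillouin zone. The spectral densities are
\begin{equation}
f_P=-\hbar\sum_j\Pi_j,\qquad f_F=\hbar\sum_jQ_{jx}\Phi_j,\qquad f_H=\hbar\omega\sum_j\Phi_j,
\label{fX}
\end{equation}
\begin{equation}
\Phi_j=\textrm{Re}\langle v_{2j}^\dag u_{2j}\rangle,\qquad
\Pi_j=\tfrac12\left\langle|v_{2j}|^2+q_j^2|u_{2j}|^2\right\rangle .
\end{equation}
The averages are taken with $\bar n=1$ in body 1 and $\xi_2=0$.

The orders outside ${\cal J}$ cross the gap with exponentially small amplitude. For the others, free propagation gives $u=-iDv$, where $D$ is diagonal in $j$ and acts on the body index as
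\begin{equation}
D_j=\frac1{q_j}\begin{pmatrix}\cot\theta_j&\csc\theta_j\\ \csc\theta_j&\cot\theta_j\end{pmatrix}.
\end{equation}
This matrix is real and symmetric for both PW and EW. Its eigenvectors are the even ($e$) and odd ($o$) combinations $(1,\pm1)$. We write its eigenvalues as $G^{-1}\cot\psi$, with
\begin{equation}
\tan\psi_{je}=\frac{q_j}G\tan\frac{\theta_j}2,\qquad
\tan\psi_{jo}=-\frac{q_j}G\cot\frac{\theta_j}2 .
\label{psi}
\end{equation}
With $Z=Z_1\oplus Z_2$ the solution of Eq.~(\ref{Nyquist}) is
\begin{equation}
v=-(Z+iD)^{-1}\xi=-\sin\psi\,\left(Z\sin\psi+iG^{-1}\cos\psi\right)^{-1}\xi .
\label{solution}
\end{equation}
The last inverse exists for all real angles. In fact, if $(Z\sin\psi+iG^{-1}\cos\psi)y=0$, the real part of the scalar product with $\sin\psi\,y$ gives $\sin\psi\,y=0$, by Eq.~(\ref{passive}). Then also $\cos\psi\,y=0$, and $y=0$.

It follows that, up to exponentially small terms, {\it $f_X$ is a smooth function of $(\omega,{\bf Q})$ and of the angles $\psi$}, which range over a compact set. In particular it is locally bounded, uniformly in $l$, also at thresholds.

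Away from thresholds one can use the reflection matrices of the open orders,
\begin{equation}
R_m=-\left(1+\sqrt q\,Z_m\sqrt q\right)^{-1}\left(1-\sqrt q\,Z_m\sqrt q\right),\qquad\|R_m\|<1 .
\end{equation}
Equation (\ref{Nyquist}) then becomes Kirchhoff's law, with emissivity $1-R_mR_m^\dag$ \cite{Bimonte}. Let $U=\textrm{diag}(e^{i\theta_j})$ and $W=R_1UR_2U$. The correlation matrices of the waves leaving bodies 1 and 2 are
\begin{equation}
N^+=(1-W)^{-1}(1-R_1R_1^\dag)(1-W^\dag)^{-1},\qquad N^-=R_2UN^+U^\dag R_2^\dag ,
\label{Npm}
\end{equation}
and, with a trace over the polarizations,
\begin{equation}
\Phi_j=\textrm{tr}(N^+-N^-)_{jj},\qquad \Pi_j=q_j\,\textrm{tr}(N^++N^-)_{jj}.
\label{PhiN}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Eq}Energy density at thermal equilibrium}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
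Let ${\cal E}_l(\omega,{\bf Q})\geq0$ be the spectral energy density on the plane $z=l/2$, averaged over a period, for $\bar n=1$ in both bodies. It includes all orders. The components of the stress tensor and of ${\bf S}/c$ never exceed the energy density in modulus, and each body gives a positive contribution to ${\cal E}_l$. Therefore
\begin{equation}
|f_P|,\ |f_F|,\ |f_H|/c\ \leq\ {\cal E}_l ,
\label{dominate}
\end{equation}
and the same holds for the sources in body 2. We will also need the relation
\begin{equation}
\lim_{l\to\infty}\int\dd\Gamma\,\bar n\,{\cal E}_l=\int\dd\Gamma\,\bar n\,{\cal E}_{\rm bb}=\frac{4\sigma T^4}c ,
\label{bb}
\end{equation}
where ${\cal E}_{\rm bb}$ is the black-body value and $\sigma$ the Stefan-Boltzmann constant.

To prove it we use imaginary frequencies $\omega=i\xi$, which is possible at equilibrium. The difference of the two integrals is a Matsubara sum of the traces of the scattered electric and magnetic Green functions, minus the corresponding $T=0$ integral. At imaginary frequency $\kappa_j=\sqrt{\xi^2/c^2+Q_j^2}$. Poynting's theorem equates $\sum_j\kappa_j(|\alpha_j|^2-|\beta_j|^2)$ to a positive multiple of $\int(\varepsilon|{\bf E}|^2+|{\bf B}|^2)\geq0$. Thus the full reflection operators, acting on $\sqrt{\kappa_j}\,\alpha_j$, have norm at most 1. This is the passivity property of Ref.~\cite{Lambrecht}.

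A wave scattered from the midplane back to the midplane in order $j$ carries at least the factor $e^{-\kappa_jl}$. Each further round trip has norm at most $e^{-2\kappa_*l}$, where $\kappa_*=\min_j\kappa_j$. The prefactor of the Green function, including the polarization vectors, is $O(\kappa_j)$. The traces are thus bounded by a constant times
\begin{equation}
\int\dd^2{\bf Q}\sum_j\frac{\kappa_je^{-\kappa_jl}}{1-e^{-2\kappa_*l}} .
\end{equation}
This is finite also at $\xi=0$, and it can be summed or integrated over $\xi$. The integrand decreases to zero as $l$ grows, so Eq.~(\ref{bb}) follows by dominated convergence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Limit}Force out of thermal equilibrium between two distant gratings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Regard the phases $\theta_j$ in Eqs.~(\ref{Npm}) and (\ref{PhiN}) as independent variables, one for each open order. Denote by $\av{\cdot}$ the uniform average over them. Our first result is that $X^\infty=\lim_{l\to\infty}X$ exists and equals
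\begin{equation}
X^\infty(T_1,T_2,a)=X_{\rm bb}(T_2)+\int\dd\Gamma\,\left[\bar n(\omega,T_1)-\bar n(\omega,T_2)\right]\av{f_X},
\label{limit}
\end{equation}
where $P_{\rm bb}(T)=-4\sigma T^4/3c$ and $F_{\rm bb}=H_{\rm bb}=0$. For flat bodies with Fresnel coefficients $r_m$ one has, for each wave,
\begin{equation}
\av{N^++N^-}=\frac{(1-|r_1|^2)(1+|r_2|^2)}{1-|r_1r_2|^2},
\end{equation}
and Eq.~(\ref{limit}) gives the distance-independent pressure of Ref.~\cite{APSS}. The next two subsections derive Eq.~(\ref{limit}). The third discusses its dependence on $a$.

\subsection{PW contribution}
Let ${\cal K}$ be a compact set of points $(\omega,{\bf Q})$ which avoids $\omega=0$ and all thresholds. We may split it into finitely many parts with a fixed set of open orders. On each part the closed orders give exponentially small terms. What remains is a continuous function of $(\omega,{\bf Q},\theta)$, which can be approximated uniformly by finite sums $\sum_{\bf n}c_{\bf n}(\omega,{\bf Q})e^{i{\bf n}\cdot\theta}$.

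For an integer vector ${\bf n}\neq0$ the function $\sum_jn_jq_j$ is analytic where the orders involved are open. It is not constant: for generic ${\bf Q}$ the numbers $Q_j$ are distinct, and its $k$ derivative diverges at the largest $Q_j$ with $n_j\neq0$. Its gradient therefore vanishes only on a set of measure zero. By the Riemann-Lebesgue lemma the integral of $c_{\bf n}e^{il\sum_jn_jq_j}$ tends to zero. Hence
\begin{equation}
\int_{\cal K}\dd\Gamma\,\bar n\,f_X\to\int_{\cal K}\dd\Gamma\,\bar n\,\av{f_X},
\label{onK}
\end{equation}
and similarly for the sources in body 2 and for ${\cal E}_l$.

If both bodies have $\bar n=1$, the emissivity in $N^+$ is replaced by
\[
1-R_1R_1^\dag+R_1U(1-R_2R_2^\dag)U^\dag R_1^\dag=1-WW^\dag .
\]
This gives
\begin{equation}
N^+_{\rm eq}=(1-W)^{-1}+(1-W^\dag)^{-1}-1,\qquad\av{N^+_{\rm eq}}=1,
\label{Neq}
\end{equation}
because $W$ contains only positive powers of the $e^{i\theta_j}$. In the same way $\av{N^-_{\rm eq}}=1$. The averaged contributions of the two bodies thus add up to the black-body value. This accounts for the form of Eq.~(\ref{limit}), and shows that $0\leq\av{N^\pm}\leq1$.

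The energy density also contains interference between the two directions of propagation of each order. These terms are odd under $U\to-U$ and average to zero. Thus $\av{{\cal E}_l}={\cal E}_{\rm bb}$.

\subsection{Grazing and EW contributions}
The complement of ${\cal K}$ contains the grazing waves, the lowest and highest frequencies, and the large wave vectors. Subtracting Eq.~(\ref{onK}), written for ${\cal E}_l$, from Eq.~(\ref{bb}), we get
\begin{equation}
\lim_{l\to\infty}\int_{{\cal K}^c}\dd\Gamma\,\bar n\,{\cal E}_l=\int_{{\cal K}^c}\dd\Gamma\,\bar n\,{\cal E}_{\rm bb}.
\end{equation}
The thresholds have measure zero, so the right-hand side can be made arbitrarily small by enlarging ${\cal K}$. By Eq.~(\ref{dominate}) it bounds the contribution of ${\cal K}^c$ both to $X$ at large $l$ and to $X^\infty$. This completes the proof of Eq.~(\ref{limit}).

\subsection{Dependence on the lateral shift}
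Under $a\to a+d/2$ the matrix $R_2$ becomes $SR_2S$, with $S=\textrm{diag}[(-1)^j]$. In Eq.~(\ref{PhiN}) this is equivalent to $\theta_j\to\theta_j+j\pi$, so that
\begin{equation}
X^\infty(a+d/2)=X^\infty(a).
\label{half}
\end{equation}
The aligned and staggered positions, which are the ones compared in Ref.~\cite{Lussange}, thus become equivalent at large distance. Moreover $\av{f_X}$ can depend on $a$ only where at least two orders are open, which requires $\omega>cG/2$.

In that case the dependence need not disappear. Expand Eq.~(\ref{Npm}) in multiple reflections. The average keeps every pair of paths which cross the gap the same number of times in each order, whereas radiometry keeps only identical paths. For instance, take two paths whose successive crossings are made in the orders $(0,1,0,0)$ and $(0,0,1,0)$. They have the same propagation phase at every frequency and angle. But one enters order 1 at body 2 and the other leaves it there, so they carry the factors $e^{\mp iGa}$. Their interference is proportional to $e^{2iGa}$ and independent of $l$.

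An idealized example shows that the effect can be large. Take one polarization and two open orders, and let $R_1$ and $R_2(0)$ tend to the projector on $(1,1)/\sqrt2$. Body 1 then emits a single mode. After averaging over the common phase, the fraction absorbed by body 2 is
\begin{equation}
1-\frac{\sin^2\varphi_+\sin^2\varphi_-}{1-\cos^2\varphi_+\cos^2\varphi_-},\qquad
\varphi_\pm=\frac{\theta_1-\theta_0\pm Ga}2 .
\end{equation}
Its average is $2-\sqrt2\approx0.59$ at $a=0$ and $2-2/\sqrt3\approx0.85$ at $a=d/4$. Radiometry gives $2/3$ for all $a$. The next section shows that the dependence on $a$ survives the integration over frequencies and angles for actual bodies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Low}Low temperature behavior of the distance-independent force}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
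Let both gratings be symmetric under $x\to-x$ when $a=0$. Then $F(a=0)=0$, and radiometry predicts no lateral force at any shift.

Two orders first open together at the point $k=G/2$, $Q_y=0$, $Q_{jx}=\pm G/2$. We call it the {\it corner}, and label these orders by $\pm$. At the corner the polarizations $\mu=s,p$ decouple. For each of them, using $E_y$ or $B_y$ as the amplitude, the mirror symmetry gives
\begin{equation}
Z_m=\begin{pmatrix}\zeta_m&w_m\\ w_m&\zeta_m\end{pmatrix}\qquad(a=0).
\end{equation}
One and two primes will denote real and imaginary parts. By Eq.~(\ref{passive}), $\zeta_m'>|w_m'|$. We introduce the unit vectors $\hat{\bf e}=\pm(\cos Ga,\sin Ga)$ and the quantities
\begin{equation}
\gamma=\zeta_1'+\zeta_2',\qquad
{\bf g}=w_1\hat{\bf x}+w_2\hat{\bf e},\qquad
{\bf b}=\zeta_2'w_1\hat{\bf x}-\zeta_1'w_2\hat{\bf e}.
\end{equation}
For a plane vector let ${\bf y}^\perp=\hat{\bf z}\wedge{\bf y}$, and define the positive $2\times2$ matrices
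\begin{equation}
M=\gamma^2-{\bf g}'\otimes{\bf g}'+{\bf g}''^\perp\otimes{\bf g}''^\perp,\qquad
\Lambda=\frac{\sqrt{\det M}}{\gamma^2}\,M^{-1}.
\end{equation}

Our second result is that, for any two shifts $a$, $\tilde a$ and for $\lambda_T/d\to\infty$,
\begin{equation}
X^\infty(T,0,a)-X^\infty(T,0,\tilde a)={\cal A}(T)\left[C_X(a)-C_X(\tilde a)+o(1)\right],
\label{lowT}
\end{equation}
\begin{equation}
{\cal A}(T)=\frac{\sqrt2\,\hbar c}{d^{3/2}\lambda_T^{7/2}}\;e^{-\pi\lambda_T/d},
\label{AT}
\end{equation}
\begin{equation}
C_P=\sum{\bf g}'\cdot\Lambda{\bf b}',\qquad
C_F=G\sum{\bf b}''^\perp\cdot\Lambda{\bf b}',\qquad
C_H=-cG\sum{\bf b}'\cdot\Lambda{\bf b}'.
\label{CX}
\end{equation}
The sums run over the two polarizations and the two signs of $\hat{\bf e}$. With $\tilde a=0$, Eq.~(\ref{lowT}) gives the whole lateral force at infinite separation. By Eq.~(\ref{limit}), the result for $T_2\neq0$ is the difference of the expressions at $T_1$ and $T_2$. The force therefore reverses when the temperatures are exchanged.

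We derive these formulas in Secs.~\ref{Two} and \ref{Det}, and evaluate them for a specific pair of bodies in Sec.~\ref{Ex}.

\subsection{\label{Two}Reduction to two coupled resonances}
Near the corner ${\cal J}=\{+,-\}$. By the argument leading to Eq.~(\ref{half}), the difference of $\av{f_X}$ at $a$ and $\tilde a$ equals $\av\Delta$, where
\begin{equation}
\Delta=\tfrac12\left[f_X(a)+f_X(a+d/2)-f_X(\tilde a)-f_X(\tilde a+d/2)\right].
\end{equation}
According to Sec.~\ref{Obs}, $\Delta$ is a smooth function of the four angles (\ref{psi}).

Changing the phase of order $+$ at body 2 removes $a$ from $Z$ and leaves $\Phi_j$ and $\Pi_j$ unchanged. It multiplies the off-diagonal entries of $D_+^{-1}$ by $e^{\pm iGa}$. Expand now $f_X$ in powers of $D_+^{-1}$. The term of order zero is independent of $a$. The linear term depends on $a$ only through $e^{\pm iGa}$. Both cancel in $\Delta$, which thus vanishes with its first derivatives at $\psi_{+e}=\psi_{+o}=0$. The same is true for order $-$. Taylor's formula, applied successively to the two pairs of angles, gives
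\begin{equation}
|\Delta|\leq C\prod_{j=\pm}\left(\sin^2\psi_{je}+\sin^2\psi_{jo}\right),
\label{Deltabound}
\end{equation}
uniformly near the corner. Here and below $C$ denotes constants.

Divide the range of each $\theta_j$ into two halves, centered at $0$ and $\pi$. In the first half put
\begin{equation}
\delta_j=\frac2{q_j}\tan\frac{\theta_j}2,\qquad
\dd\theta_j=\frac{q_j\,\dd\delta_j}{1+q_j^2\delta_j^2/4},\qquad|\delta_j|<\frac2{q_j}.
\end{equation}
The odd eigenvalue of $D_j$ is $-\delta_j/2$. The even one has modulus at least $1/q_j>|\delta_j|/2$. In the second half we use $\theta_j-\pi$ in place of $\theta_j$, and the two parities exchange roles.

Equation (\ref{Deltabound}) now gives $|\Delta|\leq C\prod_j(1+G^2\delta_j^2)^{-1}$. Hence $|\av\Delta|\leq Cq_+q_-$, and by dominated convergence we may approach the corner under the integral sign.

In this limit one eigenvalue of each $D_j$ becomes infinite. By Eq.~(\ref{solution}) this forces $v_2=Sv_1$, where $S$ is diagonal with entries $\pm1$ according to the half chosen. Projecting $(Z+iD)v=-\xi$ on such vectors we obtain, for each polarization,
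\begin{equation}
\left[Z_1+\tilde Z_2-i\,\textrm{diag}(\delta_+,\delta_-)\right]v_1=-\xi_1,\qquad
\tilde Z_2=SZ_2(a)S=\zeta_2+w_2\,\hat{\bf e}\cdot\hat{\bm\sigma},
\label{coupled}
\end{equation}
where $\hat{\bm\sigma}=(\hat\sigma_x,\hat\sigma_y)$ and $\hat\sigma_z$ are the Pauli matrices. Since $\Delta$ is already averaged over the sign of $\hat{\bf e}$, the four choices of $S$ give the same limit $\Delta_0$. Thus
\begin{equation}
\frac{\av\Delta}{q_+q_-}\to\frac1{\pi^2}\iint\dd\delta_+\dd\delta_-\,\Delta_0 ,
\label{reduced}
\end{equation}
and the integral converges absolutely.

\subsection{\label{Det}Integration over detunings and frequencies}
Put $\delta_\pm=t\pm\tau$ and $A=Z_1+\tilde Z_2-i\tau\hat\sigma_z$. By Parseval's theorem,
\begin{equation}
Y\equiv\int\frac{\dd t}{4\pi}\langle v_1v_1^\dag\rangle
=\int_0^\infty\dd s\;e^{-As}(Z_1+Z_1^\dag)e^{-A^\dag s},
\end{equation}
so that $AY+YA^\dag=Z_1+Z_1^\dag$. For $Y=y_0+{\bf y}\cdot\hat{\bm\sigma}+y_3\hat\sigma_z$ this equation reads
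\begin{equation}
\gamma y_0+{\bf g}'\cdot{\bf y}=\zeta_1',\qquad
\gamma y_3={\bf g}''^\perp\cdot{\bf y},\qquad
\gamma{\bf y}+y_0{\bf g}'+y_3{\bf g}''^\perp+\tau{\bf y}^\perp=w_1'\hat{\bf x}.
\end{equation}
Eliminating $y_0$ and $y_3$ gives $M{\bf y}+\gamma\tau{\bf y}^\perp={\bf b}'$. The solution and its symmetric integral are
\begin{equation}
{\bf y}=\frac{(\det M)M^{-1}{\bf b}'-\gamma\tau\,{\bf b}'^\perp}{\det M+\gamma^2\tau^2},\qquad
\lim_{L\to\infty}\int_{-L}^L\dd\tau\,{\bf y}=\pi\gamma\,\Lambda{\bf b}'.
\label{yint}
\end{equation}
The integrals of $\Pi_j$ and $\Phi_j$ over $\dd t/2\pi$ are $Y_{jj}$ and $(\tilde Z_2Y+Y\tilde Z_2^\dag)_{jj}$. Therefore
\begin{eqnarray}
\int\frac{\dd t}{2\pi}(\Pi_++\Pi_-)&=&2y_0=\frac2\gamma\left(\zeta_1'-{\bf g}'\cdot{\bf y}\right),\\
\int\frac{\dd t}{2\pi}(\Phi_+-\Phi_-)&=&4\left(\zeta_2'y_3-w_2''\,\hat{\bf e}^\perp\cdot{\bf y}\right)=\frac4\gamma\,{\bf b}''^\perp\cdot{\bf y},\\
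\int\frac{\dd t}{2\pi}(\Phi_++\Phi_-)&=&4\left(\zeta_2'y_0+w_2'\,\hat{\bf e}\cdot{\bf y}\right)=\frac4\gamma\left(\zeta_1'\zeta_2'-{\bf b}'\cdot{\bf y}\right).
\end{eqnarray}
The terms without ${\bf y}$ cancel in $\Delta_0$. We insert the others in Eq.~(\ref{fX}), with $Q_{\pm x}=\pm G/2$ and $\omega=cG/2$. Using $\dd\delta_+\dd\delta_-=2\,\dd t\,\dd\tau$ and Eqs.~(\ref{reduced}) and (\ref{yint}) we find
\begin{equation}
\av\Delta=4\hbar\,q_+q_-\left[C_X(a)-C_X(\tilde a)+o(1)\right].
\end{equation}

It remains to integrate with the Bose factor. Outside a fixed neighborhood of the corner, two orders are open only if $k$ exceeds $G/2$ by a fixed amount. Since $0\leq\av{N^\pm}\leq1$, that region is exponentially smaller than ${\cal A}(T)$. Near the corner we use $x_\pm=q_\pm^2$ and $Q_y$ as variables. To leading order Eq.~(\ref{second}) gives
\begin{equation}
\dd\Gamma=\frac{c\,\dd x_+\dd x_-\dd Q_y}{2G^2(2\pi)^3},\qquad
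k=\frac G2+\frac{x_++x_-}{2G}+\frac{Q_y^2}G .
\end{equation}
With $\bar n\simeq e^{-\lambda_Tk}$, Laplace's method yields
\begin{equation}
4\hbar\int\dd\Gamma\,\bar n\,q_+q_-\simeq
\frac{2\hbar c\,e^{-G\lambda_T/2}}{G^2(2\pi)^3}\;\frac\pi4\left(\frac{2G}{\lambda_T}\right)^3\sqrt{\frac{\pi G}{\lambda_T}}={\cal A}(T).
\end{equation}
This proves Eq.~(\ref{lowT}).

\subsection{\label{Ex}Bodies with modulated density}
The coefficients (\ref{CX}) can be expanded in $w_m$ with the help of
\[
\Lambda=\frac{\gamma^2-{\bf g}'^\perp\otimes{\bf g}'^\perp+{\bf g}''\otimes{\bf g}''}{\gamma^2\sqrt{\det M}},\qquad
\det M=\gamma^4+\gamma^2\left(|{\bf g}''|^2-|{\bf g}'|^2\right)-({\bf g}'\cdot{\bf g}'')^2 .
\]
The terms odd in $\hat{\bf e}$ cancel, and the dependence on $a$ starts at fourth order. Up to constants and terms of sixth order,
\begin{eqnarray}
C_P&=&\cos2Ga\sum_\mu\frac{\zeta_2'w_1'^2|w_2|^2-\zeta_1'w_2'^2|w_1|^2}{\gamma^4},\label{weakP}\\
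C_F&=&G\sin2Ga\sum_\mu\frac{\zeta_2'^2w_1'w_1''|w_2|^2-\zeta_1'^2w_2'w_2''|w_1|^2}{\gamma^4},\label{weakF}\\
C_H&=&-cG\cos2Ga\sum_\mu\frac{\zeta_2'^2w_1'^2|w_2|^2+\zeta_1'^2w_2'^2|w_1|^2}{\gamma^4}.\label{weakH}
\end{eqnarray}
The sums in the two forces are antisymmetric under the exchange of the bodies, like the non-equilibrium term of Ref.~\cite{APSS}. The one in the heat flux is symmetric. These are the symmetries required for the effect to cancel at $T_1=T_2$.

Consider now two half-spaces with
\begin{equation}
\varepsilon_m(x)-1=\eta_m(1+h_m\cos Gx),\qquad\eta_m''>0 .
\label{density}
\end{equation}
As shown in the Appendix, to leading order in $h_m$,
\begin{equation}
\zeta_m^s=\frac2{G\sqrt{\eta_m}},\qquad\zeta_m^p=(1+\eta_m)\zeta_m^s,\qquad
w_m^s=-\frac{h_m}4\zeta_m^s,\qquad w_m^p=\frac{h_m}4\zeta_m^p,
\label{zw}
\end{equation}
where $\eta_m$ is taken at $\omega=\pi c/d$. For small $h_m$ and low $T$ the lateral force at infinite separation is then
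\begin{equation}
F^\infty(T,0,a)\simeq G\,{\cal A}(T)\left(\frac{h_1h_2}{16}\right)^2\sin\frac{4\pi a}d\,
\sum_{\mu=s,p}\frac{\zeta_1'\zeta_2'\left(\zeta_1''\zeta_2'|\zeta_2|^2-\zeta_2''\zeta_1'|\zeta_1|^2\right)}{(\zeta_1'+\zeta_2')^4}.
\label{Fexplicit}
\end{equation}

The sum in Eq.~(\ref{weakH}) is positive for all such bodies. To see that the other two sums can be nonzero, take the same substance at two different low densities, $\eta_1=r^2\eta_2$ with $r>0$, $r\neq1$ and $|\eta_m|\ll1$. Then $\zeta_2^s=r\zeta_1^s$, and the $p$ term equals the $s$ term up to a relative correction $O(\eta_m)$. The numerators in Eqs.~(\ref{weakP}) and (\ref{weakF}) are proportional to $r^2(r-1)$ and $r^2(r^2-1)\zeta_1''$, and neither vanishes.

For such bodies, with small enough $h_m\neq0$, all three limits depend on $a$ at low temperature. The left-hand side of Eq.~(\ref{lowT}) is analytic in $T>0$, because $\av{f_X}$ grows at most polynomially with $\omega$. Hence {\it they depend on $a$ at all temperatures, except possibly isolated ones}.

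%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Tail}Long distance behavior of the distance-dependent part}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now study how the limit is approached; mirror symmetry is no longer assumed. Let $\chi(\omega)$ be a real smooth function with compact support in $0<\omega<3cG/2$, where at most three orders are open. Let $X_\chi$ be the contribution of this band, defined by inserting $\chi$ in Eq.~(\ref{XT}). It includes all wave vectors, both PW and EW.

Our third result is
\begin{equation}
X_\chi(l)-X_\chi^\infty=\frac{2cG^2}{\pi^2\,l}\sum_{N,m_\pm}\frac{Nm_+m_-}{\nu^2}\;
\textrm{Im}\left[e^{-i\sqrt\nu\,Gl}\int\frac{\dd Q_y}k\,\chi\,\bar n\,f_{\bf n}\right]+o\!\left(\frac1l\right).
\label{tail}
\end{equation}
The series converges absolutely. It runs over the positive integers with $N+m_++m_-$ even and
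\begin{equation}
\nu=N^2-2m_+^2-2m_-^2>0 .
\end{equation}
The function $f_{\bf n}=\av{f_Xe^{-i{\bf n}\cdot\theta}}$ is the Fourier coefficient with $(n_{-1},n_0,n_1)=(m_-,-N,m_+)$. It is evaluated on the curve
\begin{equation}
q_0=\frac{NG}{\sqrt\nu},\qquad q_{\pm1}=\frac{2m_\pm G}{\sqrt\nu},
\label{stat}
\end{equation}
which is parametrized by $Q_y$.

On this curve the two interfering paths have the same time of flight and the same lateral displacement, although their phases differ. The simplest case, with $\nu=12$, is four crossings at normal incidence against two crossings at $\pm60^\circ$. No such pair exists between flat bodies.

We derive Eq.~(\ref{tail}) in Secs.~\ref{Four}--\ref{Three}, and show in Sec.~\ref{Nonzero} that the $1/l$ term can be nonzero. In the estimates we use units with $G=1$.

\subsection{\label{Four}The Fourier coefficients}
For large $|Q_y|$ all orders are closed and the contribution is exponentially small. In the remaining compact region we use a smooth partition of unity and the representation of Sec.~\ref{Obs}.

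For a closed order in ${\cal J}$, Eq.~(\ref{psi}) gives $\tan\psi=-\kappa_j\tanh(\kappa_jl/2)$ or $-\kappa_j\coth(\kappa_jl/2)$. We replace both by $-\kappa_j$. For $\kappa_j>l^{-2/3}$ the error is $O(e^{-l^{1/3}})$. The set $\kappa_j<l^{-2/3}$ has volume $O(l^{-4/3})$ and the integrand is bounded. The total error is thus $o(1/l)$.

Now $l$ enters only through the phases of the open orders, and we expand $f_X=\sum_{\bf n}f_{\bf n}e^{i{\bf n}\cdot\theta}$. The term ${\bf n}=0$ gives $X_\chi^\infty$. Equation (\ref{Npm}) is even in $U$, so only even values of $\sum_jn_j$ occur.

Both angles of an open order satisfy
\begin{equation}
q\frac{\partial\psi}{\partial q}=\sin\psi\cos\psi,\qquad
q\frac{\partial\psi}{\partial\theta}=\frac{q^2\cos^2\psi+\sin^2\psi}2 .
\end{equation}
Therefore $q_j\partial/\partial q_j$ and $q_j\partial/\partial\theta_j$ map smooth functions of the angles to smooth functions, with bounds uniform as $q_j\to0$. Moreover each angle increases monotonically by $\pi$ when $\theta_j$ increases by $2\pi$. So one further derivative in each $\theta_j$, without the factor $q_j$, leaves the integral of the modulus over the phases bounded. Integrating by parts in the $\theta_j$ we obtain
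\begin{equation}
|f_{\bf n}|\leq C\,B_{\bf n},\qquad
B_{\bf n}=\prod_{j\ {\rm open}}\frac1{(1+|n_j|)(1+|n_j|q_j)^2},\qquad
\sum_{\bf n}B_{\bf n}\leq C\prod_{j\ {\rm open}}\ln\frac2{q_j}.
\label{Bn}
\end{equation}
The same bound holds after any fixed number of operations $q_j\partial/\partial q_j$, and after derivatives with respect to the remaining smooth arguments $\omega$, ${\bf Q}$ and $\kappa_j$.

\subsection{\label{OneTwo}One and two open orders}
We work at fixed $Q_y$. All bounds are uniform, so the final integration over $Q_y$ is justified by dominated convergence.

Where only order 0 is open we use the variables $(q_0,Q_x)$. The Jacobian is proportional to $q_0$, and the region is bounded by $q_0=0$ and by the parabolas $q_0^2=G^2\pm2GQ_x$. Where orders 0 and 1 are open we use $(q_0,q_1)$. The Jacobian is proportional to $q_0q_1$, and the region is bounded by the axes and by the hyperbolas $2q_0^2-q_1^2=2G^2$ and $2q_1^2-q_0^2=2G^2$. In both cases the phase $l\sum_jn_jq_j$ is linear.

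For ${\bf n}\neq0$ we integrate by parts once in a variable $q_j$ with $n_j\neq0$. This produces a factor $1/(n_jl)$, multiplying a volume term and a boundary term.

The integrand of the volume term is bounded by $CB_{\bf n}(1+\sum_i1/\kappa_i)$, where the sum is over the closed orders in ${\cal J}$. Each $1/\kappa_i$ has an inverse square root singularity on a boundary arc. By Eq.~(\ref{Bn}) the bound remains integrable after summation over ${\bf n}$.

The boundary term vanishes on $q_j=0$ because of the Jacobian. On the curved arcs its integrand is bounded by $CB_{\bf n}$, whose sum is again integrable. The phase is not constant on any piece of these arcs.

By the Riemann-Lebesgue lemma every volume and boundary term tends to zero. These two regions therefore contribute $o(1/l)$.

\subsection{\label{Three}Three open orders}
Let the open orders be $0$ and $\pm1$, and use the variables $(q_{-1},q_1)$ in the positive quadrant. From Eq.~(\ref{second}),
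\begin{equation}
q_0=\sqrt{G^2+\tfrac12\left(q_{-1}^2+q_1^2\right)},\qquad
\dd\Gamma=\frac{c\,q_{-1}q_1}{2Gk}\,\frac{\dd q_{-1}\dd q_1\dd Q_y}{(2\pi)^3}.
\label{jac}
\end{equation}
The terms with $n_0=0$ have a linear phase. They contribute $o(1/l)$ by the argument of Sec.~\ref{OneTwo}.

For $n_0\neq0$ we use a standard theorem (Ref.~\cite{Stein}, Chap.~VIII, \S3). The Fourier transform of a smooth compactly supported density, on a surface in three dimensions with nonzero Gaussian curvature, is bounded by a constant over the modulus of its argument. The graph of $q_0$ is such a surface, since its Hessian is positive with determinant $G^2/4q_0^4$. Let $\phi(q_{-1},q_1)$ be supported in a fixed bounded set. Writing it as a superposition of plane waves, we deduce
\begin{equation}
\left|\iint\dd q_{-1}\dd q_1\,\phi\,e^{il\sum_jn_jq_j}\right|\leq\frac C{|n_0|\,l}\,\|\hat\phi\|_1,
\label{disp}
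\end{equation}
where $\|\hat\phi\|_1$ is the integral of the modulus of its Fourier transform.

Let $\phi_{\bf n}$ be the amplitude of our integral, including the Jacobian, extended by zero outside the quadrant. Split it smoothly into pieces on which $q_{\pm1}$ are of order $\epsilon_\pm$, with $\epsilon_\pm=1,\frac12,\frac14,\dots$ The norm $\|\hat\phi\|_1$ is unchanged by rescaling the two variables. On a square of unit size it is bounded by the derivatives of order at most two. Using Eq.~(\ref{Bn}) and $q_0\geq G$ we get
\begin{equation}
\|\hat\phi_{\bf n}\|_1\leq\frac C{(1+|n_0|)^3}\prod_\pm\sum_{\epsilon_\pm}
\frac{\epsilon_\pm}{(1+|n_{\pm1}|)(1+|n_{\pm1}|\epsilon_\pm)^2}
\leq C\prod_j\frac1{(1+|n_j|)^2}.
\end{equation}
This is summable over ${\bf n}$. By Eq.~(\ref{disp}) we may therefore apply the stationary phase formula to each smooth piece separately, with a total error $o(1/l)$. The resulting series converges absolutely.

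The phase is stationary where $n_{\pm1}+n_0q_{\pm1}/2q_0=0$. There is a solution inside the quadrant only if ${\bf n}=\pm(m_-,-N,m_+)$ with $\nu>0$, and it is given by Eq.~(\ref{stat}). For the upper sign $\sum_jn_jq_j=-\sqrt\nu\,G$ there, and the Hessian is negative with determinant $(\nu/2GN)^2$. Including the Jacobian (\ref{jac}), this term equals
\begin{equation}
\frac1{(2\pi)^3}\;\frac{-2\pi i}l\;\frac{2GN}\nu\;\frac{2cGm_+m_-}\nu\;
e^{-i\sqrt\nu\,Gl}\int\frac{\dd Q_y}k\,\chi\,\bar n\,f_{\bf n}.
\end{equation}
Adding the complex conjugate gives Eq.~(\ref{tail}).

\subsection{\label{Nonzero}Pressure between rarefied gratings}
Consider the terms with $\nu=12$. The condition $q_0<3G/2$ requires $N\leq5$, and the only solution is ${\bf n}=(1,-4,1)$. At $Q_y=0$ its stationary point is ${\bf Q}=0$, $k=2G/\sqrt3$. We evaluate $f_{\bf n}$ there for the pressure between two half-spaces with $a=0$ and
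\begin{equation}
\varepsilon_m(x)-1=\eta_m\rho(x),\qquad\rho(x)=1+\tfrac13(\cos Gx+\cos2Gx).
\end{equation}
To first order in $\eta_m$ the reflection matrices are (see the Appendix)
\begin{equation}
(R_m^s)_{ij}=-\frac{\eta_mk^2\rho_{i-j}}{2\sqrt{q_iq_j}\,(q_i+q_j)},\qquad
(R_m^p)_{ij}=\frac{Q_{ix}Q_{jx}-q_iq_j}{k^2}\,(R_m^s)_{ij},
\label{Born}
\end{equation}
where $\rho_j\geq0$ are the Fourier coefficients of $\rho$.

Expand Eq.~(\ref{Npm}) in pairs of paths. For our ${\bf n}$ the first path crosses the gap at least twice, and the conjugate path makes two crossings more than the first. So at least three factors $R_1$ occur. With exactly three, the emissivity is replaced by 1 and the paths start in the same order. This excludes $N^+$, where their crossings would be $\{1,-1\}$ and $\{0,0,0,0\}$. In $N^-$ the paths have three and five crossings. One such pair is $(0,1,-1)$ and $(0,0,0,0,0)$, both finally reflected into order 0.

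By Eq.~(\ref{Born}), every such pair in $s$ polarization is a non-negative multiple of $\eta_1\eta_1^{*2}\eta_2^2\eta_2^{*3}$. In $p$ polarization it acquires a real factor between $-1$ and $1$. For the pair displayed the multiple is positive and the factor is $1/4$. No cancellation is possible, so $f_{\bf n}\neq0$ if first $\eta_2$ and then $\eta_1$ are chosen small enough.

By continuity, the $\nu=12$ term of Eq.~(\ref{tail}) is nonzero for a sufficiently narrow band $\chi\geq0$ centered at $\omega=2cG/\sqrt3$. An absolutely convergent trigonometric series with a nonzero coefficient does not tend to zero. Therefore
\begin{equation}
0<\limsup_{l\to\infty}\;l\,\left|P_\chi(l)-P_\chi^\infty\right|<\infty ,
\end{equation}
and the $1/l$ law is exact.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{Concl}Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
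We have extended the large distance theory of the Casimir-Lifshitz force out of thermal equilibrium from flat to periodic bodies. The limit is obtained by averaging over one phase for each open diffraction order. For flat bodies this amounts to adding intensities. For gratings it preserves the interference of distinct paths of equal length, and radiometry fails at arbitrarily large separations.

As a consequence, the pressure and the heat flux between distant gratings depend on their relative position. Mirror-symmetric gratings can feel a lateral force which is independent of the distance, has period $d/2$ in the shift, and reverses when the temperatures are exchanged. These statements concern the full thermal spectrum. At low temperature the effect is governed by the frequency $\pi c/d$, and each grating enters through two complex numbers per polarization.

The $1/l$ law has a more limited scope. We proved it for any smooth frequency band within $0<\omega<3\pi c/d$. We have not determined the rate of convergence for the whole spectrum, which requires an analysis of the stationary points with more than three open orders.

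All results refer to laterally infinite bodies, and in Eq.~(\ref{lowT}) the limit $l\to\infty$ is taken first. The interfering paths travel sideways by distances of order $lQ_j/q_j$. To show the effects, real plates must be periodic and aligned over such distances.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Response of a half-space with modulated density}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\varepsilon=\varepsilon(x)$ for $z<0$, and $Q_y=0$. Inside the body the field $E_y$ or $B_y$ is $e^{-iKz}u$, where
\begin{equation}
K_s^2=k^2\varepsilon+\partial_x^2,\qquad K_p^2=k^2\varepsilon+\varepsilon\,\partial_x\,\varepsilon^{-1}\partial_x ,
\end{equation}
and $K$ is the root for which the field decays into the body. The boundary conditions give $v=K_su$ and $v=\varepsilon^{-1}K_pu$, respectively.

Write $\varepsilon=\bar\varepsilon+\delta\varepsilon(x)$, and let $K_j=\sqrt{k^2\bar\varepsilon-Q_j^2}$. To first order,
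\begin{equation}
(\delta K_s)_{ij}=\frac{k^2\,\delta\varepsilon_{i-j}}{K_i+K_j},\qquad
(\delta K_p)_{ij}=\frac{k^2+(Q_{ix}-Q_{jx})Q_{jx}/\bar\varepsilon}{K_i+K_j}\,\delta\varepsilon_{i-j}.
\label{dK}
\end{equation}
The elimination of the closed orders matters only at second order. Hence $Z^s=K_s^{-1}$ and $Z^p=K_p^{-1}\varepsilon$, restricted to ${\cal J}$.

For the bodies (\ref{density}) at the corner one has $\bar\varepsilon=1+\eta$, $\delta\varepsilon_{\pm1}=h\eta/2$, $Q_{\pm x}=\pm k$ and $K_\pm=k\sqrt\eta=1/\zeta^s$. Therefore $\zeta^p=\bar\varepsilon\zeta^s$ and
\begin{equation}
w^s=-\frac h4\zeta^s,\qquad
w^p=\frac{h\eta}2\zeta^s-\frac h4(\bar\varepsilon-2)\zeta^s=\frac h4\zeta^p ,
\end{equation}
which is Eq.~(\ref{zw}).

For a rarefied body away from thresholds take $\bar\varepsilon=1$ and $\delta\varepsilon=\eta\rho$, so that $K_j=q_j$. If $v=(q+\delta L)u$, then to first order $R_{ij}=-\delta L_{ij}/(2\sqrt{q_iq_j})$. Here $\delta L=\delta K_s$ for $s$ waves and $\delta L=\delta K_p-\delta\varepsilon\,q$ for $p$ waves. With Eq.~(\ref{dK}) this gives Eq.~(\ref{Born}).

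\begin{thebibliography}{99}
\bibitem{Lifshitz} E. M. Lifshitz, Sov. Phys. JETP {\bf 2}, 73 (1956).
\bibitem{Emig} T. Emig, A. Hanke, R. Golestanian, and M. Kardar, Phys. Rev. A {\bf 67}, 022114 (2003).
\bibitem{Dorofeyev} I. A. Dorofeyev, J. Phys. A {\bf 31}, 4369 (1998).
\bibitem{APS} M. Antezza, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. {\bf 95}, 113202 (2005).
\bibitem{Obrecht} J. M. Obrecht, R. J. Wild, M. Antezza, L. P. Pitaevskii, S. Stringari, and E. A. Cornell, Phys. Rev. Lett. {\bf 98}, 063201 (2007).
\bibitem{APSSletter} M. Antezza, L. P. Pitaevskii, S. Stringari, and V. B. Svetovoy, Phys. Rev. Lett. {\bf 97}, 223203 (2006).
\bibitem{APSS} M. Antezza, L. P. Pitaevskii, S. Stringari, and V. B. Svetovoy, Phys. Rev. A {\bf 77}, 022901 (2008); arXiv:0706.1850.
\bibitem{Bimonte} G. Bimonte, Phys. Rev. A {\bf 80}, 042102 (2009); arXiv:0909.2170.
\bibitem{Messina} R. Messina and M. Antezza, Phys. Rev. A {\bf 84}, 042102 (2011); arXiv:1108.4650.
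\bibitem{Kruger} M. Kr\"uger, G. Bimonte, T. Emig, and M. Kardar, Phys. Rev. B {\bf 86}, 115423 (2012); arXiv:1207.0374.
\bibitem{Noto} A. Noto, R. Messina, B. Guizal, and M. Antezza, Phys. Rev. A {\bf 90}, 022120 (2014); arXiv:1408.4320.
\bibitem{Lussange} J. Lussange, R. Gu\'erout, F. S. S. Rosa, J.-J. Greffet, A. Lambrecht, and S. Reynaud, Phys. Rev. B {\bf 86}, 085432 (2012); arXiv:1206.0211.
\bibitem{Guerout} R. Gu\'erout {\it et al.}, Phys. Rev. B {\bf 85}, 180301(R) (2012); arXiv:1203.1496.
\bibitem{Weinberg} F. J. Weinberg and N. B. Wood, J. Sci. Instrum. {\bf 36}, 227 (1959).
\bibitem{Chang} B. J. Chang, R. Alferness, and E. N. Leith, Appl. Opt. {\bf 14}, 1592 (1975).
\bibitem{Miao} H. Miao {\it et al.}, Nat. Phys. {\bf 12}, 830 (2016).
\bibitem{Barra} F. Barra and P. Gaspard, J. Stat. Phys. {\bf 101}, 283 (2000).
\bibitem{Gnutzmann} S. Gnutzmann and U. Smilansky, Adv. Phys. {\bf 55}, 527 (2006).
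\bibitem{Wigner} E. P. Wigner, Phys. Rev. {\bf 73}, 1002 (1948).
\bibitem{Lambrecht} A. Lambrecht, M.-T. Jaekel, and S. Reynaud, Phys. Lett. A {\bf 225}, 188 (1997).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993).
\end{thebibliography}

\end{document}
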